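# Necessary and sufficient integrability conditions for a family of Hamiltonian systems in 2D variable curvature spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hamiltonians $H=\frac12(r^n\Lambda_2(\theta)+\Lambda_1(\theta))(p_r^2+p_\theta^2/r^2)+r^mU(\theta)$ with $mn\neq0$. Szumiński and Elmandouh derived necessary conditions for their meromorphic integrability, assuming that $\Lambda_1,\Lambda_2,U$ have a common critical point. Under the same assumption we give conditions that are necessary and sufficient. The integrable systems form five explicit families, each with a first integral that is linear or quadratic in the momenta. The obstructions come from the motion near the curve on which the kinetic coefficient vanishes. As an application, we show that a system known to be integrable on one energy level is not integrable on the whole phase space.

## 1. Introduction

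A Hamiltonian system with two degrees of freedom is Liouville integrable if it has a first integral functionally independent of the energy. In this paper *integrable* means that this integral is meromorphic in the complex coordinates and momenta. In isothermal coordinates, a natural system on a surface has the Hamiltonian

$$H=\tfrac12\Lambda(q)(p_1^2+p_2^2)+V(q).\tag{1}$$

Direct searches for first integrals [2] fix the degree in the momenta in advance. The theories of Ziglin [3] and of Morales-Ruiz and Ramis [4] need no such bound, but give only necessary conditions. Earlier results of the second kind can be grouped by the curvature of the surface.

1. *Zero curvature.* Homogeneous potentials were treated in [4]. Combot [5] used higher variational equations to classify some of those of degree $-1$. Homogeneous systems in polar coordinates were studied in [6], and two-term potentials with a gyroscopic term in [7].
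2. *Constant curvature.* Analogues of homogeneous potentials on the sphere and the hyperbolic plane were studied in [8].
3. *Variable curvature.* The kinetic coefficient $r^n\Lambda(\theta)$ was considered in [9, 10].

Szumiński and Elmandouh [1] extended the third group to

$$H=\frac12\big(r^n\Lambda_2(\theta)+\Lambda_1(\theta)\big)\Big(p_r^2+\frac{p_\theta^2}{r^2}\Big)+r^mU(\theta),\tag{2}$$

where $m,n\in\mathbb Z$, $r\ne0$, and $\Lambda_1,\Lambda_2,U$ are meromorphic on $\mathbb C$. They assume that there is a point $c$ with

$$U'(c)=\Lambda_1'(c)=\Lambda_2'(c)=0,\qquad U(c)\Lambda_1(c)\Lambda_2(c)\neq0.\tag{3}$$

**Theorem 1 (Szumiński and Elmandouh [1]).** *If (3) holds and (2) is integrable, then the values at $c$ of*

$$\chi_1=\frac1{2n}\sqrt{(m+2)^2+8\Big(\frac{U''}{U}-\frac{\Lambda_1''}{\Lambda_1}\Big)},\qquad \chi_2=\frac1{2n}\sqrt{(m-n+2)^2+8\Big(\frac{U''}{U}-\frac{\Lambda_2''}{\Lambda_2}\Big)}$$

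*belong to a table with six rows. In the first two rows, one of $\chi_1,\chi_2,\chi_1\pm\chi_2$ lies in $\frac12+\mathbb Z$. In the other four, $\chi_1$ and $\chi_2$ are certain fractions with denominators $3$, $4$ or $5$.*

To our knowledge, this is the strongest result available for (2). It constrains only second derivatives at $c$. Theorem 3 below determines the three functions completely when $mn\ne0$.

Our proof does not use variational equations. It relies on the fact that (1) is regular where $\Lambda=0$: there the position is frozen while the momenta still move. Several tools are borrowed.

- The normalization of leading terms is Ziglin's [3].
- The expansion at momenta tangent to a curve is modelled on billiard theory [11, 12].
- One limit is the Gyldén variable-mass problem. Its integrable mass laws go back to Meshcherskii [13], and its quadratic integrals are described in [14]. We need a converse for integrals of any degree, and prove it in Lemma 3.
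- The last step uses the Bertrand–Darboux equation [15].

## 2. The curve $\Lambda=0$ and the integrability

### 2.1. Adapted coordinates

Let $mn\neq0$, assume (3), and shift $\theta$ so that $c=0$. Choose $r_0$ with $r_0^n=-\Lambda_1(0)/\Lambda_2(0)$ and put $x=\ln(r/r_0)$. In the coordinates $(x,\theta)$, Hamiltonian (2) has the form (1) with $\Lambda=r^{-2}(\Lambda_1+r^n\Lambda_2)$. If it is integrable, the following holds at $q_0=(0,0)$.

**(H)** $\Lambda$ and $V$ are holomorphic near $q_0$, $\Lambda(q_0)=0$, and $\nabla\Lambda(q_0)$ is not isotropic. The differential $dV(q_0)$ is a nonzero multiple of $d\Lambda(q_0)$. There is a first integral $F$, independent of $H$, meromorphic for $q$ near $q_0$ and all momenta.

Sections 2.2–2.4 use only (H).

Parametrize $C=\{\Lambda=0\}$ by $\eta$, with $\eta(q_0)=0$ and $|dq/d\eta|=|\nabla\Lambda|$. Extend this parametrization so that $q_1\pm iq_2$ are holomorphic functions of $\xi\pm i\eta$. The coordinates $(\xi,\eta)$ are isothermal; call their momenta $(p,P)$. With a suitable orientation, the new kinetic coefficient, still denoted by $\Lambda$, is $\xi+O(\xi^2)$.

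### 2.2. The potential on $C$

**Lemma 1.** *Under (H), $V$ is constant on $C$.*

*Proof.* Suppose not, and expand $F=\xi^kf(\eta,p,P)+\dots$ with $f\neq0$.

If $k=0$ and $f$ depends only on $\eta$, then $f$ is algebraic over the germs of functions of $H|_{\xi=0}=V(0,\eta)$, say $\Pi(f,V)=0$. We then replace $F$ by $\Pi(F,H)$, a nonzero integral vanishing on $\xi=0$. So we may assume that $k\neq0$ or that $f$ depends on the momenta.

The lowest order of $\{F,H\}=0$ is

$$Af_p+V_\eta f_P=kpf,\qquad A=\tfrac12(p^2+P^2)+V_\xi,\tag{4}$$

with the derivatives of $V$ taken at $\xi=0$. By (H), $V_\xi(q_0)\ne0$ and $V_\eta=b\eta^\nu+\dots$ with $b\neq0$, $\nu\ge1$. Dividing by a power of $\eta$, write $f=f_0+\eta f_1+\dots$ with $f_0\neq0$. Put $A_0=A|_{\eta=0}$.

*Case $k=0$.* After subtracting a function of $\eta$ and dividing again, $f_0$ is not constant. Then (4) gives $f_0=f_0(P)$ and $\partial_pf_\nu=-bf_0'(P)/A_0$. The right side has nonzero residues in $p$, which is impossible.

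*Case $k\ne0$.* Now $f_0=A_0^kg(P)$. So the divisor of $f$ has a component that meets $\eta=0$ along $A_0=0$, and by (4) this component is invariant under $A\partial_p+V_\eta\partial_P$.

Put $(p,P)=\sqrt{-2V_\xi}\,(\phi,\tau)$. Near a generic $\tau_0\in(0,1)$, the component has a convergent Puiseux parametrization $\phi(\tau,\eta^{1/l})$ with

$$\delta\,\phi_\tau=\phi^2+\tau^2-1,\qquad \phi|_{\eta=0}=\sqrt{1-\tau^2},\qquad\delta=-V_\eta/V_\xi .$$

The formal solution is unique. It is $\sqrt{1-\tau^2}-\sum_{j\ge1}\delta^j\phi_j$, where

$$\phi_1=\frac{\tau}{2(1-\tau^2)},\qquad \phi_{j+1}=\frac{\phi_j'+\sum_{i=1}^j\phi_i\phi_{j+1-i}}{2\sqrt{1-\tau^2}}.$$

All $\phi_j$ have nonnegative Taylor coefficients, so $\phi_{j+1}(\tau_0)\ge2^{-j}\phi_1^{(j)}(\tau_0)$. This bound grows factorially. Hence the series diverges, a contradiction. ∎

### 2.3. Expansion at momenta tangent to $C$

Let $h_0=V|_C$, $\epsilon=H-h_0$ and $u=\epsilon/\xi$. By Lemma 1,

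$$W=\frac{h_0-V}{\Lambda}=\sum_{j\ge0}w_j(\eta)\xi^j,\qquad\frac1\Lambda=\frac1\xi+\sum_{j\ge0}l_j(\eta)\xi^j,$$

with $w_0(0)\neq0$. Put $\mathcal W=W+\epsilon/\Lambda$, so that $p^2+P^2=2\mathcal W$. With $\eta$ as time and $\epsilon$ as a parameter, the motion is generated by

$$\mathcal X=\partial_\eta+P^{-1}(p\,\partial_\xi+\mathcal W_\xi\,\partial_p).$$

The function

$$I=w_0+\epsilon l_0-\tfrac12P^2=\tfrac12p^2-\frac\epsilon\xi-\sum_{j\ge1}(w_j+\epsilon l_j)\xi^j$$

satisfies

$$\mathcal XI=-\Delta,\qquad \Delta=\sum_{j\ge1}(w_j'+\epsilon l_j')\xi^j .\tag{5}$$

If $\Delta=0$, then $W$ and $1/\Lambda$ are each a function of $\xi$ plus a function of $\eta$. The system is then of Liouville type, and $I$ is a quadratic integral.

Let $P_0=\sqrt{2w_0}$, and let $\mathcal M$ be the field of meromorphic germs in $\eta$. Near $\xi=\eta=p=0$, $P=P_0$, the functions $\eta,\xi,p,u$ are coordinates. Give positive weights to $\xi,p,u$. Then $F$ expands in weighted homogeneous elements of $\mathcal M(\xi,p,\epsilon)$ of increasing weight. We call the first term the leading part.

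We may assume that the leading part of $F$ is not $\mathrm{const}\cdot\epsilon^j$. Otherwise we subtract it and repeat. This process stops, because $F$ is independent of $H$.

**Lemma 2.** *If $w_1\not\equiv0$, then $\Delta=0$.*

*Proof.* Give $\xi,p,\epsilon$ the weights $2,1,4$. Up to terms that raise the weight,

$$\mathcal X=P_0^{-1}\mathcal Z+\partial_\eta,\qquad\mathcal Z=p\,\partial_\xi+(w_1-\epsilon\xi^{-2})\partial_p .$$

The operator $\mathcal Z$ lowers the weight by one. Its kernel is $\mathcal M(E,\epsilon)$, where $E=\frac12p^2-w_1\xi-\epsilon/\xi$ is the leading part of $I$. Write $\equiv$ for equality modulo the image of $\mathcal Z$. We have

$$\mathcal Z(\xi^jp)=(2j+1)w_1\xi^j+2jE\xi^{j-1}+(2j-1)\epsilon\xi^{j-2}.\tag{6}$$

This has two consequences.

(a) *The elements $1$ and $\xi$ are independent over $\mathcal M(E,\epsilon)$ modulo the image.* Suppose $\mathcal ZR=a+b\xi$. By parity in $p$ we may take $R=p\rho(\xi)$, with $\rho$ rational over $\mathcal M(E,\epsilon)$. A pole of $\rho$ at $\xi\neq0$ would persist in $\mathcal ZR$, so $\rho$ is a Laurent polynomial. By (6), its lowest exponent is at least $2$ and its highest is at most $1$. Thus $\rho=0$.

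(b) *For $j\ge1$ we have $\xi^j\equiv c_j\xi+d_j$, with $c_j,d_j\in\mathcal M[E,\epsilon]$ and $c_j|_{\epsilon=0}\neq0$.* This follows from (6) by induction.

Suppose that neither a series $G$ nor $\mathcal XG$ has terms of weight below $g$. Then the weight-$g$ part of $G$ has the form $\Psi(\eta,E,\epsilon)$, and

$$(\mathcal XG)_g\equiv\Psi_\eta-w_1'\Psi_E\,\xi.\tag{7}$$

Apply this to $F$, with leading part $\Phi_0$. By (a), $\partial_\eta\Phi_0=0$. By our normalization $\partial_E\Phi_0\neq0$, so $w_1'=0$.

Suppose $\Delta\ne0$. Its leading part is $\Delta_*=w_j'\xi^j+\epsilon l_{j-2}'\xi^{j-2}$ for some $j\ge2$, where the second term is absent if $j=2$. Write $F=\Phi(I,\epsilon)+G$, where $\Phi$ is rational with constant coefficients and has leading part $\Phi_0$. By (5),

$$\mathcal XG=\Phi_I\Delta.\tag{8}$$

While $G$ has lower weight than $\Phi_I\Delta$, (7) and (a) show that its leading part lies in $\mathbb C(E,\epsilon)$, and we absorb that part into $\Phi$. After finitely many steps, (7) and (8) give $\partial_E\Phi_0\cdot\Delta_*\equiv\Psi_\eta$.

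By (a) and (b), $w_j'c_j+\epsilon l_{j-2}'c_{j-2}=0$, where $c_0=0$. Setting $\epsilon=0$ gives $w_j'=0$. Then $\Delta_*=0$, a contradiction. ∎

The identity $w_1\equiv0$ says that $C$ is a geodesic of the Jacobi metric $W(d\xi^2+d\eta^2)$. We have therefore proved a statement about all natural systems.

**Theorem 2.** *Under (H), the potential is constant on $C$. If $C$ is not a geodesic of the Jacobi metric at that energy, then the system is of Liouville type.*

### 2.4. The geodesic case

Let $w_1\equiv0$, and give $\xi,p,\epsilon$ the weights $1,1,3$. Put $dt=d\eta/P_0$ and denote $d/dt$ by a dot. Up to terms that raise the weight, $P_0\mathcal X$ equals

$$\mathcal Y=\partial_t+p\,\partial_\xi+(2w_2\xi-\epsilon\xi^{-2})\partial_p .$$

**Lemma 3.** *Suppose $\mathcal Y$ has a homogeneous integral in $\mathcal M(\xi,p,\epsilon)$ other than $\mathrm{const}\cdot\epsilon^j$. Then $w_2$ is constant, and every such integral is a rational function of $\epsilon$ and $E=\frac12p^2-w_2\xi^2-\epsilon/\xi$.*

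*Proof. Step 1: reduction to polynomials.* On $\mathcal R=\mathcal M[\xi,p,u]$ we have the derivation

$$\xi\mathcal Y=\xi\partial_t+\xi p\,\partial_\xi+(2w_2\xi^2-u)\partial_p-pu\,\partial_u .$$

Put $E_0=\frac12p^2-u$. For homogeneous $D\in\mathcal R$ and $c_1\in\mathcal M$, we claim that

$$\xi\mathcal YD=c_1\xi D+O(\xi^2)\quad\Longrightarrow\quad D|_{\xi=0}=cE_0^a,\quad\dot c=c_1c.\tag{9}$$

Use $p,E_0$ as variables and write $D=D_0+\xi D_1+\dots$. Order $\xi^0$ gives $D_0=cE_0^a$. Order $\xi^1$ gives $\partial_p(D_1/u)=(\dot c-c_1c)E_0^a/u^2$. Since $dp/u^2$ has nonzero residues, (9) follows.

Each irreducible factor $D$ of a homogeneous rational integral satisfies $\xi\mathcal YD=(c_1\xi+c_2p)D$. Let $D$ differ from $\xi$ and $u$. The lowest power of $u$ in $D|_{\xi=0}$ is $-c_2$, and the lowest power of $\xi$ in $D|_{u=0}$ is $c_2$. Hence $c_2=0$. By (9), we can normalize $D$ to be an integral with $D|_{\xi=0}=E_0^a$.

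It follows that every homogeneous rational integral is a constant times a product of integer powers of $\epsilon$ and of such polynomials $D$. By assumption, at least one $D$ exists.

If $w_2$ is constant, the integral $D-E^a$ is divisible by $\xi$, and hence by $\epsilon$. Induction on the weight gives $D\in\mathbb C[E,\epsilon]$. It remains to prove that $w_2$ is constant.

*Step 2: a binary form.* Let $\xi_1,\xi_2$ solve $\ddot\xi=2w_2\xi$, with Wronskian $1$. On $u=0$, the polynomial $D$ is a form $d$ of degree $2a$, with constant coefficients, in the integrals $\xi_ip-\dot\xi_i\xi$. Setting $\xi=0$ gives $d(\xi_1,\xi_2)=2^{-a}$.

If $d$ is the $a$-th power of a quadratic form $q$, then $q(\xi_1,\xi_2)$ is a nonzero constant. It also solves $\dddot q=8w_2\dot q+4\dot w_2q$, so $\dot w_2=0$.

*Step 3: no other form occurs.* Otherwise $d$ has a linear factor of multiplicity $l\notin\{a,2a\}$, and we may take this factor to be $\xi_2$. With $\tau=\xi_2/\xi_1$ and $Y=\xi/\xi_1$, we obtain the Gyldén equation

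$$Y''=-\epsilon g(\tau)/Y^2,\qquad g=\xi_1\propto d(1,\tau)^{-1/(2a)}.\tag{10}$$

After rescaling $\epsilon$, we have $g=\tau^{-\nu}(1+O(\tau))$, where $\nu=l/(2a)\in(0,1)$ and $\nu\ne\frac12$.

In the variables $Y,Y',\epsilon/Y$, the coefficients of $D$ solve a linear differential system with linear constraints, both affine in $g$. So they continue analytically to small $\tau>0$. The polynomial

$$D(\delta\tau,\,Y,\,Y'/\delta,\,\delta^{\nu-2}\epsilon)\tag{11}$$

is an integral of (10) with $g$ replaced by $\delta^\nu g(\delta\tau)$.

If $3\mid a$, subtract a multiple of $\epsilon^{2a/3}$ to remove that monomial at $\tau=1$. Normalize the coefficient vector at $\tau=1$ to unit length, and let $\delta\to0$ along a subsequence. The limit is a homogeneous polynomial integral for $g=\tau^{-\nu}$ that is not a function of $\epsilon$.

The substitution $\xi=gY$, $dt=g^2d\tau$ returns this limit equation to the form $\mathcal Y$, so Steps 1 and 2 apply to it. Let $D$ now denote such an integral of least weight $2a$. It is irreducible. By Step 2, $g^{-2a}$ is a polynomial in $\tau$, so $e=a(2\nu-1)$ is a nonzero integer.

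The polynomial integrals of weight $2a$ are spanned by $D$ and possibly $\epsilon^{2a/3}$. The scaling (11) multiplies $D|_{Y=0}$ by $\delta^{2a(\nu-1)}$, and $\epsilon^{2a/3}$ by $\delta^{2a(\nu-2)/3}$. These factors differ, so we can choose $D$ to be an eigenvector:

$$D=Y^{2a}\tau^{2a(\nu-1)}\Pi(X_1,X_2),\qquad X_1=\tau Y'/Y,\qquad X_2=\epsilon\tau^{2-\nu}/Y^3 .$$

Here $\Pi$ is an irreducible polynomial, and

$$\tau X_1'=X_1-X_1^2-X_2,\qquad\tau X_2'=X_2(2-\nu-3X_1),\qquad\tau\Pi'=2a(1-\nu-X_1)\Pi .$$

At the singular point $X_1=(2-\nu)/3$, $X_2=X_1-X_1^2$, the linearization has trace $T=(2\nu-1)/3$ and determinant $-(2-\nu)(1+\nu)/3<0$. The cofactor of $\Pi$ there equals $-2aT\neq0$. So the curve $\Pi=0$ passes through this saddle.

The only invariant analytic branches through a saddle are its two smooth separatrices [16]. The cofactor is therefore an eigenvalue or the trace, and it cannot be the trace. Substituting $-2aT$ in the characteristic polynomial gives

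$$e^2(16a^2+8a+3)=27a^2 .$$

Hence $e^2=1$ and $(a-1)(11a+3)=0$. Thus $a=1$ and $\nu\in\{0,1\}$, a contradiction. ∎

**Lemma 4.** *If $w_1\equiv0$, then $w_2$ is constant and $w_3$ extends to an entire function of $t$. If $w_3$ is constant, then $w_4$ extends to an entire function of $t$.*

*Proof.* Lemma 3 applies to the leading part of $F$, so $w_2$ is constant. Let $j\in\{3,4\}$, and suppose that $w_j$ is the first nonconstant function among $w_3,w_4$. The leading part of $P_0\Delta$ is $\Delta_*=\dot w_j\xi^j+\epsilon\dot l_{j-3}\xi^{j-3}$, where the second term is absent if $j=3$.

Absorb terms in (8) as before, now using Lemma 3. This gives $\Delta_*=\mathcal YR$ with $R$ rational and homogeneous. Every irreducible factor $D$ of the denominator of $R$ divides $\xi\mathcal YD$. By Step 1, there is therefore a nonzero homogeneous polynomial $\Pi$ such that

$$\Pi(E,\epsilon)\Delta_*=\mathcal YR_1,\qquad R_1\in\mathcal R .$$

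By (9), we may subtract a constant multiple of a power of $E$ from $R_1$ so that $\xi\mid R_1$.

If $\epsilon\mid\Pi$, then $R_1|_{u=0}$ is an integral of the linear equation and vanishes at $\xi=0$, so it is zero. We cancel $\epsilon$ and repeat. Eventually, on $u=0$,

$$(\partial_t+p\partial_\xi+2w_2\xi\partial_p)\sum_{i=1}^Lr_i\xi^ip^{L-i}=\dot w_j\,\xi^j\big(\tfrac12p^2-w_2\xi^2\big)^b,\qquad L=j+2b .$$

Comparing coefficients gives

$$\dot r_i+(i+1)r_{i+1}+2w_2(L-i+1)r_{i-1}=k_i\dot w_j,$$

where the $k_i$ are constants, $k_i=0$ for $i<j$, and $k_j\ne0$. So $r_1=\dots=r_j=0$, and $r_{j+i}$ is a differential expression in $\dot w_j$ with constant coefficients and exact order $i-1$. The condition $r_{L+1}=0$ is a nontrivial linear equation with constant coefficients for $\dot w_j$. Its solutions are entire. ∎

### 2.5. Return to Hamiltonian (2)

Define $\psi$ and $K$ near $\theta=0$, with $\psi(0)=0$, by

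$$e^{n\psi}=\frac{\Lambda_2\,\Lambda_1(0)}{\Lambda_1\,\Lambda_2(0)},\qquad K=\frac{\Lambda_1(0)}{\Lambda_1}e^{-2\psi}.$$

Then $\psi'(0)=K'(0)=0$. Put $y=x+\psi(\theta)$, so that $C=\{y=0\}$. By Lemma 1, the potential and the metric are

$$V=h_0e^{my},\qquad \mathrm{const}\cdot K(\theta)\frac{e^{2y}}{1-e^{ny}}(dx^2+d\theta^2).\tag{12}$$

Multiplying $V$ by a nonzero constant does not affect integrability, so we take $mh_0=-1$.

**Lemma 5.** *If (2) is integrable, then $\Delta=0$.*

*Proof.* Write $W=\tilde W\phi(y)$, where

$$\phi=\frac{n\sinh(my/2)}{m\sinh(ny/2)}=1+\tfrac12f_0y^2+\phi_4y^4+\dots,\qquad f_0=\frac{m^2-n^2}{12}.$$

By (12), $\partial_x$ is a homothety of $\tilde W(d\xi^2+d\eta^2)$ with factor $2\gamma$, where $\gamma=1+(m-n)/4$. Writing $\partial_x=a\partial_\xi+b\partial_\eta$, we get

$$ay_\xi+by_\eta=1,\qquad(a\tilde W)_\xi+(b\tilde W)_\eta=2\gamma\tilde W.\tag{13}$$

Let $v(\eta)$ and $\beta(\eta)$ be the values of $a$ and $b$ on $C$. The Cauchy–Riemann equations give

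$$a=v+\beta'\xi-\tfrac12v''\xi^2-\tfrac16\beta'''\xi^3+\tfrac1{24}v''''\xi^4+\dots,$$

$$b=\beta-v'\xi-\tfrac12\beta''\xi^2+\tfrac16v'''\xi^3+\dots$$

On $C$ we have $\tilde W=w_0=y_\xi=1/v$, and $v$ is proportional to $K/(1+\psi'^2)$. Thus $v'(0)=0$. Also $\beta(0)=0$, since $\partial_x$ is normal to $C$ at $q_0$.

By Lemma 2 we may assume $w_1\equiv0$. Write $\tilde W=\sum\tilde w_j\xi^j$ and $y=\sum y_j\xi^j$. The first orders of (13) are

$$2\beta'-\frac{\beta v'}{v}=2\gamma,\qquad 2v\tilde w_2=\frac{2v''}{v}-\frac{v'^2}{v^2},\qquad y_2=-\frac{(\beta/v)'}{2v},$$

$$3v\tilde w_3=(2\gamma-4\beta')\tilde w_2-\beta\tilde w_2'+\frac{\beta'''}{v}-\frac{\beta''v'}{2v^2}.$$

Moreover, $w_2=\tilde w_2+f_0/(2v^3)$ and $w_3=\tilde w_3+f_0y_2/v^2$. The first equation gives $\beta=\gamma s\sqrt v$, where $s=\int_0^\eta v^{-1/2}d\eta$.

Suppose that $v$ is not constant. Since $w_2$ is constant, one integration gives

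$$v'^2=w_2v^3+f_1v+f_0\tag{14}$$

for some constant $f_1$. This polynomial is nonzero and has the root $v(0)\ne0$. So at least two of $w_2,f_1,f_0$ are nonzero.

Continue along a path in the $v$-plane from $v(0)$ to $0$ that avoids the other roots. The differential $dt=\sqrt{v/2}\,dv/v'$ is integrable at $v=0$. Hence every entire function of $t$ stays bounded on this path.

*Case $\gamma\neq0$.* Substituting (14) in the formulas above gives

$$w_3=-\gamma\Big[\frac{w_2}{2v}+\frac{f_1}{6v^3}+\frac{f_0}{2v^4}+\frac{sv'}{2v^{3/2}}\Big(w_2-\frac{f_0}{2v^3}\Big)\Big].$$

If $f_0=0$, then $f_1\neq0$ and $s=O(\ln v)$, so the term $f_1/(6v^3)$ dominates.

If $f_0\neq0$, then $s$ tends to a finite limit $s_0$. The equation $v_s^2=v(w_2v^3+f_1v+f_0)$ has only single-valued meromorphic solutions. Since $v\ne0$ at $s=0$, it follows that $s_0\ne0$. So $w_3$ grows like $v^{-9/2}$.

Both possibilities contradict Lemma 4.

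*Case $\gamma=0$.* Now $\beta=0$ and $w_3=0$. The next order of (13) gives

$$4v\tilde w_4=3v''\tilde w_2+v'\tilde w_2'-\frac{v''''}{6v}-\frac16\Big(\frac{v'''}{v}\Big)',\qquad y_3=\frac{v''}{6v^2}-\frac{v'^2}{3v^3}.$$

Also $w_4=\tilde w_4+f_0(\frac12\tilde w_2+y_3)/v^2+\phi_4/v^5$. Using (14), we find

$$w_4=\frac58w_2^2v+\frac{w_2f_1}{8v}+\frac{5w_2f_0}{48v^2}-\frac{f_0f_1}{16v^4}+\frac{24\phi_4-5f_0^2}{24v^5}.$$

By Lemma 4 this is bounded as $v\to0$. So $w_2f_1=w_2f_0=f_0f_1=0$, again a contradiction.

Thus $v$ is constant, $a=v+\gamma\xi$ and $b=\gamma\eta$. Equations (13) and their data on $C$ show that $y$ and $\tilde W$ depend only on $\xi$. So do $W$ and $1/\Lambda=W/(h_0-V)$, and therefore $\Delta=0$. ∎

### 2.6. The separable systems

Put $\alpha=\psi''(0)$ and $\mu=\alpha^2-\frac12K''(0)$. Also put

$$K_j=Ke^{j\psi},\qquad M=|m|,\qquad N=|n|,\qquad k=2+\min(m,0)-\min(n,0).$$

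**Lemma 6.** *Let $\Delta=0$. If $\mu=0$, then $K=\cos^{-2}\alpha\theta$ and $\psi=-\alpha^{-1}\ln\cos\alpha\theta$, with $\psi=0$ when $\alpha=0$. If $\mu\neq0$, then $M=N=k$, $K_k=1$ and $e^{N\psi}=1+\lambda\sin^2(N\theta/2)$ for some constant $\lambda$.*

*Proof.* The lines $\eta=0$ and $\theta=0$ are geodesics of the Jacobi metric, by $w_0'(0)=0$ and by (3) respectively. They are tangent at $q_0$, so they coincide. Hence $\zeta=x+i\theta$ and $\bar\zeta=x-i\theta$ equal $Z(\xi\pm i\eta)$ for one function $Z$. Define $S$ by $S(Z)=Z'^2$.

In the coordinates $(x,\theta)$, the conformal factors of the Jacobi metrics are spanned by $K\Phi(y)$ and $Ke^{My}\Phi(y)$, where $\Phi=e^{ky}/(1-e^{Ny})$. The condition $\Delta=0$ says that both satisfy the Bertrand–Darboux equation

$$2S(\zeta)\mathcal W_{\zeta\zeta}+3S'(\zeta)\mathcal W_\zeta+S''(\zeta)\mathcal W=2S(\bar\zeta)\mathcal W_{\bar\zeta\bar\zeta}+3S'(\bar\zeta)\mathcal W_{\bar\zeta}+S''(\bar\zeta)\mathcal W.\tag{15}$$

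Put $B=e^{-2\alpha x}S(x)$ and $\Omega=e^{4\alpha x}\Phi(x)$. The terms of (15) linear in $\theta$ give

$$\Omega(B'''+4\mu B')+\Omega'(\tfrac32B''+2\mu B)+\tfrac12\Omega''B'=0,\tag{16}$$

and the same equation with $e^{Mx}\Omega$ in place of $\Omega$. Comparing the two yields

$$\tfrac32B''+LB'+2\mu B=0,\qquad L=\frac{\Omega'}{\Omega}+\frac M2=\mathrm{const}+\frac{Nz}{1-z},\qquad z=e^{Nx}.\tag{17}$$

*Case $\mu=0$.* Since $L\sim-1/x$, a nonzero $B'$ would behave like $x^{2/3}$. So $B$ is constant and $S\propto e^{2\alpha\zeta}$. The curve $\xi=0$ is then $e^{-\alpha x}\cos\alpha\theta=1$, or $x=0$ if $\alpha=0$. This determines $\psi$. The normalization $\Lambda=\xi+O(\xi^2)$ makes $Ke^{2\alpha x}$ constant on $C$, which determines $K$.

*Case $\mu\neq0$.* Now $B'\not\equiv0$. Eliminating $B$ and $B'''$ from (16) and (17) gives

$$LB''+\big(\tfrac34L^2+\tfrac14L'-4\mu-\tfrac3{16}M^2\big)B'=0 .$$

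Together with (17), this shows that $B'/B$ is rational in $z$.

In the variable $z$, equation (17) is Fuchsian with singular points $0,1,\infty$, and $B$ is holomorphic at $z=1$. So $B$ is a power of $z$ times a polynomial. It is not a monomial, because (17) forces $B'=0$ at $x=0$. Hence $S$ is a finite sum of exponentials, whose extreme exponents satisfy $\sigma_+-\sigma_-\ge N$.

Let $x\to\mp\infty$ in (15). We obtain

$$\sin\sigma\theta\,\big[K_j''-(j+\sigma)(j+2\sigma)K_j\big]+(2j+3\sigma)\cos\sigma\theta\,K_j'=0.\tag{18}$$

This holds for $\sigma=\sigma_-$ with $j=k,\ k+M$, and for $\sigma=\sigma_+$ with $j=k-N,\ k+M-N$. The terms linear in $\theta$ give

$$(j+2\sigma)\big[K''(0)+\alpha j-\tfrac12\sigma(j+\sigma)\big]=0.\tag{19}$$

If the bracket vanished for both values of $j$ belonging to one $\sigma$, we would get $\alpha=\sigma/2$ and $\mu=0$. So for each $\sigma$, one value of $j$ equals $-2\sigma$, and its bracket is nonzero. Since $\sigma_+-\sigma_-\geq N$, the only possibility is

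$$-2\sigma_-=k+M,\qquad-2\sigma_+=k-N .$$

For $\sigma\neq0$, the solutions of (18) with $K_j(0)=1$ and $K_j'(0)=0$ are

$$K_j=\cos^q\frac{\sigma\theta}2+c_j\sin^q\frac{\sigma\theta}2,\qquad q=-\frac{2(j+\sigma)}\sigma,\tag{20}$$

where $c_j=0$ unless $q$ is an integer $\ge2$.

Put $Q_-=K_{k+M}$ and $Q_+=K_{k-N}$. If $\sigma_\pm\ne0$, then $Q_\pm=1+\lambda_\pm\sin^2(\sigma_\pm\theta/2)$. Here $\lambda_\pm\neq-1$, because the bracket in (19) is nonzero. So the zeros of $Q_\pm$ are simple and are not zeros of $\sin\sigma_\pm\theta$.

Suppose first that $\sigma_+\sigma_-\neq0$. By the definition of $K_j$,

$$K_k^{M+N}=Q_-^NQ_+^M,\qquad K_{k+M-N}^{M+N}=Q_-^MQ_+^N .$$

By (20), $K_k$ is holomorphic at every zero of $Q_-$. The order of $Q_-^NQ_+^M$ there is thus divisible by $M+N$, so $Q_+$ vanishes there too. The second identity gives the converse.

The functions $Q_\pm$ are even, of exponential type, equal to $1$ at the origin, and have the same zeros. So they coincide. Therefore $\psi=0$ and $K_k=Q_-$, which is not constant because $\mu\ne0$.

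It follows that $\sigma_+=-\sigma_-$, that is, $k=(N-M)/2$. The exponent of $K_k$ in (20) is then $2(N-3M)/(N+M)<2$. So $K_k$ is a power of $\cos(\sigma_-\theta/2)$, which does not vanish at the zeros of $Q_-$. This is a contradiction.

Suppose next that $\sigma_+=0$. Then $k=N$, and (18) gives $K_M=1$. By (20),

$$e^{(N-M)\psi}=K_N=\cos^{2(N-M)/(N+M)}(\sigma_-\theta/2).$$

If $M\neq N$, then $Q_-=e^{N\psi}$ is a positive power of this cosine, contradicting $\lambda_-\ne-1$. So $M=N=k$, and the assertion follows.

Finally, the reflection $y\to-y$ replaces $k$ by $N-M-k$ and reduces the case $\sigma_-=0$ to the previous one. That case would thus require $M=N=-k$. But for $M=N$, the definition of $k$ gives $k\in\{2,2+M,2-M\}$, and none of these equals $-M$. ∎

We can now state the main result.

**Theorem 3 (Main Theorem).** *Let $m,n$ be nonzero integers, let $\Lambda_1,\Lambda_2,U$ be meromorphic on $\mathbb C$, and assume (3), with $\theta$ shifted so that $c=0$. Then Hamiltonian (2) is integrable if and only if $\Lambda_1,\Lambda_2,U$ are nonzero constant multiples of the functions in one row of Table 1.*

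| No. | $(m,n)$ | $\Lambda_1$ | $\Lambda_2$ | $U$ |
|---|---|---|---|---|
| 1 | arbitrary | $1$ | $1$ | $1$ |
| 2 | $m\ell,\ n\ell$ even | $\Gamma^{2+\ell}$ | $\Gamma^{2+\ell-n\ell/2}$ | $\Gamma^{-m\ell/2}$ |
| 3 | $(2,2)$ | $1$ | $Q(\theta)$ | $Q(\theta)$ |
| 4 | $(-2,-2)$ | $1$ | $1/Q(\theta)$ | $1/Q(\theta)$ |
| 5 | $(-1,1)$ | $1/Q(\theta/2)$ | $1$ | $1/Q(\theta/2)$ |

*Table 1. The integrable systems. Here $\Gamma=\cos(2\theta/\ell)$ with $\ell\in\mathbb Z\setminus\{0\}$, and $Q(\theta)=1+\lambda\sin^2\theta$ with $\lambda\in\mathbb C$.*

*Proof. Necessity.* By Lemma 1 and the definitions, $\Lambda_1\propto1/K_2$, $\Lambda_2\propto1/K_{2-n}$ and $U\propto e^{m\psi}$. Apply Lemmas 5 and 6.

If $\mu=0$, we get row 1 when $\alpha=0$. Otherwise we get row 2 with $\ell=2/\alpha$; the conditions on $\ell$ say exactly that the three functions are meromorphic.

If $\mu\ne0$, the equation $|m|=|n|=k$ has only the solutions $(2,2)$, $(-2,-2)$ and $(-1,1)$. These give rows 3–5.

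*Sufficiency.* In row 1, $p_\theta$ is an integral.

In row 2, put $\alpha=2/\ell$. The system depends on only one of the isothermal coordinates $r^{-\alpha}\cos\alpha\theta$ and $r^{-\alpha}\sin\alpha\theta$, namely the first. So

$$J=r^{\alpha}(p_\theta\cos\alpha\theta-rp_r\sin\alpha\theta)$$

is an integral, and $J^\ell$ is meromorphic.

In row 3, use Cartesian coordinates $X,Y$ and put $\rho=X^2+(1+\lambda)Y^2$. Then $H=\frac12(a+b\rho)(p_X^2+p_Y^2)+d\rho$ for constants $a,b,d$. Direct differentiation shows that

$$F_{a,b,d}=\lambda a\,p_Y^2+\lambda(1+\lambda)Y^2\big[b(p_X^2+p_Y^2)+2d\big]+(1+\lambda)b\,(Xp_Y-Yp_X)^2$$

is an integral.

In row 4, $H=\frac12(a+b/\rho)(p_X^2+p_Y^2)+d/\rho$. For each $h$, the function $\rho(H-h)-d$ is a Hamiltonian of row 3. Hence $F_{b,a,-H}$ is an integral. This is the coupling constant metamorphosis [17].

In both rows, the integral is quadratic in the momenta and restricts on $Y=0$ to a nonzero multiple of $p_Y^2$. It is therefore independent of $H$.

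The Levi-Civita substitution $X\pm iY=\sqrt r\,e^{\pm i\theta/2}$ turns row 5 into row 4. The integral is even in $(X,Y,p_X,p_Y)$, so it is meromorphic in the original variables. ∎

**Corollary 1.** *Let $mn\ne0$ and assume (3). If (2) is integrable, then, for suitable signs of the square roots, one of $\chi_1$, $\chi_2$, $\chi_1-\chi_2$ equals $\frac12$. In particular, the last four rows of the table in Theorem 1 contain no integrable system.*

*Proof.* In rows 1 and 2 of Table 1, $\chi_1=(m+2+4\alpha)/(2n)$ and $\chi_2=\chi_1-\frac12$. In rows 3 and 4, $\chi_2^2=\frac14$. In row 5, $\chi_1^2=\frac14$. None of these relations holds in the last four rows of the table in [1]. ∎

## 3. Applications of Theorem 3

### 3.1. Example 1

Let $\Lambda_1=\Lambda_2=1$ and $U=3+3\sin\theta-\sin^3\theta$. Since $U'=3\cos^3\theta$, we have $U''=0$ at every point satisfying (3). Thus $\chi_1-\chi_2=\frac12$ at all these points, and Theorem 1 gives no obstruction for any $m,n$.

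In Table 1, however, constant $\Lambda_1$ and $\Lambda_2$ force $U$ to be constant. So this system is not integrable whenever $mn\neq0$.

### 3.2. Example 2

The second example of [1] has $m=n=-2$, constant $\Lambda_1$, and

$$\Lambda_2\propto U=(\mu_1+\cos2\theta+\mu_2\sin2\theta)^{-1}.$$

A quadratic integral is given there. When (3) holds, a shift of $\theta$ puts this system in row 4 of Table 1.

The proof of Theorem 3 relates rows 3–5 to the planar potential $1/(a+b\rho)$. Its separability in elliptic coordinates is classical; see, for example, [18]. We therefore claim no novelty for these systems themselves. The new fact is that, apart from the systems with a linear integral, there are no others.

### 3.3. Example 3

The third example of [1] has $m=4$, $n=-4$ and

$$\Lambda_1=\sin\theta\cos\theta,\qquad\Lambda_2=\frac4{3+\cos4\theta},\qquad U=-\frac18(3+\cos4\theta)\sin2\theta .$$

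It passes the test of Theorem 1 at $c=\pi/4$. A quartic integral is reported in [1] on the level $H=1$. This is exactly the level $h_0$ of Lemma 1, since $V=-U\Lambda_2/\Lambda_1=1$ on $C$.

After the shift by $\pi/4$, we have $\Lambda_1\propto\cos2\theta$ and $\Lambda_2\propto1/(3-\cos4\theta)$. Only row 2 could apply, and the form of $\Lambda_1$ forces $\ell=-1$. This would require $\Lambda_2\propto1/\cos2\theta$, which is false. Hence the system has no additional meromorphic integral on the whole phase space.

## 4. Conclusions

For $mn\neq0$ and under assumption (3), Table 1 lists all integrable Hamiltonians of the form (2). No bound on the degree of the integral is assumed, and the integral need not be algebraic in the momenta. The necessity proof uses it only near one cotangent fibre. Theorem 2 applies to any natural system satisfying (H), so it can be used for other metrics with a simple pole.

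We have not treated the case $m=0$, where Theorem 1 remains the available criterion. Systems with no point satisfying (3), and integrals that exist only on a single energy level, also lie outside the classification.
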